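\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{COR}[TEO]{Corollary}
\theoremstyle{remark}
\newtheorem{REM}[TEO]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[The second Gaussian map on K3 sections]{The rank of the second Gaussian map for curves on a general K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14J28}

\begin{abstract}
Colombo and Frediani proved that a general hyperplane section of a general polarized K3 surface of genus $g>280$ has surjective second Gaussian map, and R\'ios Ortiz lowered the bound to $g>66$. We compute the rank of this map in every genus. It is surjective if and only if $g\geq 19$ and injective if and only if $g\leq 15$. In genus $16,17,18$ its kernel has dimension $1,3,6$. For $g\geq 27$ surjectivity holds for every smooth hyperplane section of the general surface.
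\end{abstract}

\maketitle

\section{Introduction}

The first Gaussian map distinguishes curves on K3 surfaces from general curves. It is surjective for a general curve of genus $10$ or at least $12$ (\cite{chm}), and it is never surjective for a hyperplane section of a K3 surface (\cite{wahl}, \cite{beme}).

The second Gaussian map $\gamma^2_C:I_2(K_C)\to H^0(K_C^4)$, which is tied to the second fundamental form of the period map (\cite{cpt}), behaves differently. Colombo and Frediani \cite{cf} showed that it is surjective for a general hyperplane section of a general polarized K3 surface of genus $g>280$. R\'ios Ortiz \cite{ro} used Hilbert squares of K3 surfaces to treat the $k$-th Gaussian map for $k\geq2$ and $g>4(k+2)^2+2$. For $k=2$ this gives $g>66$, the best bound for K3 sections that we know of. For a curve with general moduli the problem was settled by Calabri, Ciliberto and Miranda \cite{ccm}: $\gamma^2_C$ is injective for $g\leq17$ and surjective for $g\geq18$. Their result does not cover K3 sections of genus $g\geq12$, which have special moduli.

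In Theorem \ref{main} we determine the rank of $\gamma^2_C$ for a general K3 section of any genus. The exact range of surjectivity is $g\geq19$. The rank is maximal except for $g=16,17,18$, and in these three genera $\gamma^2_C$ gives an obstruction to being a K3 section (Corollary \ref{obstr}). We also show that for $g\geq27$ the curve need not be general in its linear system. We do not claim that $27$ is optimal for this last statement, but it cannot be replaced by $19$ (Remark \ref{rem19}).

As in \cite{cf}, we factor $\gamma^2_C$ through the second Gaussian map of the polarized surface $(X,L)$. Following \cite{ro}, the kernel of the latter is a space of sections on $X^{[2]}$, and we compute it from the results of Bayer--Macr\`i and Markman. The main difficulty is the restriction map
$$H^0(S^2\Omega^1_X\otimes L^2)\longrightarrow H^0(K_C^4).$$
In \cite{cf} it is handled through the vanishing of $H^1(S^2\Omega^1_X\otimes L)$. As noted there, this vanishing is impossible for $g<31$. We bound the kernel of the restriction map directly.

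To do so we specialize $X$ to a Kummer surface. A limit of elements of the kernel is a symmetric $2$-form on an abelian surface, depending on $5g+5$ parameters and subject to $100$ linear conditions at the points of order two. We then degenerate the theta functions, in the spirit of \cite{dhs}, and let a translation parameter tend to zero. The system breaks into four copies of one system in $25$ unknowns, which does not depend on $g$. For the elliptic curve with $j=0$ this system splits into three small blocks, which we solve by hand.

We work over $\C$.

\section{Preliminaries on Gaussian maps}

Let $L$ be a line bundle on a smooth projective variety $Y$, and let $I_2(L)$ be the kernel of $S^2H^0(L)\to H^0(L^2)$. An element of $I_2(L)$ is a symmetric section of $L\boxtimes L$ which vanishes on the diagonal $\Delta$, and therefore vanishes there to order two. Its class modulo $I_\Delta^3$ defines the second Gaussian map
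$$\gamma^2_L:I_2(L)\longrightarrow H^0(S^2\Omega^1_Y\otimes L^2).$$
For a curve $C$ we write $\gamma^2_C=\gamma^2_{K_C}$. Its target has dimension $7g-7$.

A polarized K3 surface of genus $g\geq3$ is a pair $(X,L)$ with $L$ ample and primitive, and $L^2=2g-2$. These pairs have an irreducible moduli space, and for the general one $L$ is very ample. Then, for every smooth $C\in|L|$, restriction identifies $I_2(L)$ with $I_2(K_C)$, and both have dimension $\binom{g-2}{2}$ (\cite{sd}).

\begin{PROP}\label{surface}
Let $(X,L)$ be a general polarized K3 surface of genus $g$. If $g\leq15$, then $\gamma^2_L$ is injective. If $g\geq16$, its kernel has dimension $\binom{g-14}{2}$ and its rank is $12g-102$.
\end{PROP}

\begin{proof}
By semicontinuity we may take $X$ very general, so that $\operatorname{Pic}X=\Z L$. A symmetric section vanishing to order three along $\Delta$ vanishes to order four. Hence, as in \cite{ro},
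$$\ker\gamma^2_L=H^0(X^{[2]},L-4\delta),$$
where $2\delta$ is the exceptional divisor of $X^{[2]}$. Put $d=g-1$. The class $L-4\delta$ has Beauville--Bogomolov square $2d-32$. By \cite[Proposition 13.1]{bm}, the movable cone of $X^{[2]}$ is spanned by $L$ and $L-\mu\delta$. Here $\mu=\sqrt d$ if $d$ is a square, and otherwise $\mu=db/a$, where $(a,b)$ is the minimal positive solution of $a^2-db^2=1$. In both cases $\mu^2\geq d^2/(d+1)>d-1$.

If $d\leq14$, then $(L-4\delta,L-\mu\delta)=2d-8\mu<0$. So $L-4\delta$ is not effective.

If $d=15$, then $\mu=15/4$. The class $L-\mu\delta$ has positive square and lies on the boundary of the movable cone, so it is orthogonal to a prime exceptional divisor $E$. The class of $E$ is $m(L-4\delta)$ with $m>0$. By \cite[Corollary 3.6]{ma1}, the linear form $-2(E,\cdot)/(E,E)=(L-4\delta,\cdot)/m$ is integral. Since $L$ is primitive in the unimodular lattice $H^2(X,\Z)$, we get $m=1$. Thus $h^0(L-4\delta)=1$.

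If $d=16$, the equation $a^2-4db^2=5$ has no solution, so the nef and movable cones agree (\cite[Lemma 13.3]{bm}). Then $L-4\delta$ is nef, primitive and isotropic, and $h^0(L-4\delta)=3$ by \cite[Theorem 1.3]{ma2}.

If $d\geq17$, then $\mu>4$. So $L-4\delta$ is big and nef on a smooth hyperk\"ahler birational model of $X^{[2]}$ (\cite[Theorem 1.2]{bm}). Kawamata--Viehweg vanishing and Riemann--Roch give $h^0(L-4\delta)=\binom{d-13}{2}$.

Finally, $\binom{g-2}{2}-\binom{g-14}{2}=12g-102$.
\end{proof}

We shall use two vector bundles on $X$. For a smooth curve $C\in|L|$ put
$$F_C=\ker\big(S^2\Omega^1_X\otimes L^2\longrightarrow K_C^4\big),\qquad \TT=\mathrm{pr}_{1*}(I_\Delta/I_\Delta^3)\otimes L.$$
The second one is an extension of $\Omega^1_X\otimes L$ by $S^2\Omega^1_X\otimes L$. In local coordinates $u=(x,y)$, a section of $\TT$ can be written
$$f(u,u')=-\eta_u(u'-u)+\tfrac12\tau_u(u'-u),$$
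where $\eta$ is a $1$-form and $\tau$ is a symmetric $2$-form, both with values in $L$. If $s$ is a local section of $L$, the class of $f(u,u')s(u')+f(u',u)s(u)$ modulo $I_\Delta^3$ is the following section of $S^2\Omega^1_X\otimes L^2$:
\begin{equation}\label{omega}
\omega(s;\tau,\eta)=s\tau+sD\eta-\eta\,ds=s^2\big(\tau/s+D(\eta/s)\big).
\end{equation}
Here $D(\eta_1dx+\eta_2dy)=d\eta_1\,dx+d\eta_2\,dy$, and all products of forms are symmetric.

\begin{LEM}\label{TF}
For every smooth $C\in|L|$ there is an exact sequence of sheaves of vector spaces $0\to\Omega^1_X\to\TT\to F_C\to0$. In particular $h^0(F_C)\leq h^0(\TT)+20$.
\end{LEM}

\begin{proof}
Let $s$ be an equation of $C$. The local sections of $F_C$ are the forms $s\tau'-\eta\,ds$, so \eqref{omega} maps $\TT$ onto $F_C$. The kernel consists of the pairs $(\tau,\eta)=(-sD\alpha,s\alpha)$, where $\alpha$ is a holomorphic $1$-form.
\end{proof}

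\section{Main theorem}

\begin{TEO}\label{main}
Let $(X,L)$ be a general polarized K3 surface of genus $g\geq3$, and let $C\in|L|$ be a general curve. Then
$$\rk\gamma^2_C=\begin{cases}\binom{g-2}{2}&\text{if } g\leq15,\\ 12g-102&\text{if } 16\leq g\leq18,\\ 7g-7&\text{if } g\geq19.\end{cases}$$
In particular $\gamma^2_C$ is surjective if and only if $g\geq19$. If $g\geq27$, then $\gamma^2_C$ is surjective for every smooth $C\in|L|$.
\end{TEO}

The starting point is the commutative diagram of \cite{cf}:
$$\begin{CD}
I_2(L)@>{\gamma^2_L}>>H^0(S^2\Omega^1_X\otimes L^2)\\
@V{\cong}VV @VVV\\
I_2(K_C)@>{\gamma^2_C}>>H^0(K_C^4).
\end{CD}$$
The vertical map on the right has kernel $H^0(F_C)$, so
\begin{equation}\label{ineq}
\rk\gamma^2_L-h^0(F_C)\leq\rk\gamma^2_C\leq\rk\gamma^2_L.
\end{equation}
In view of Proposition \ref{surface} and Lemma \ref{TF}, the theorem will follow from the next statement.

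\begin{PROP}\label{key}
Let $(X,L)$ be general of genus $g$, and let $C\in|L|$ be general.
\begin{enumerate}
\item[(i)] If $g\geq10$, then $h^0(F_C)\leq\max(0,5g-95)$.
\item[(ii)] If $g\geq27$, then $h^0(\TT)\leq5g-115$.
\end{enumerate}
\end{PROP}

By semicontinuity, one example in each genus is enough. Our examples are small deformations of Kummer surfaces.

Let $A=\C^2/\Lambda$ be an abelian surface, and let $M$ be a symmetric very ample line bundle of type $(1,2g)$. We represent sections of $M$ by theta functions, whose factors of automorphy are exponentials of affine functions. Assume that $H^0(M)=H^+\oplus H^-$, where $H^+$ consists of odd functions and has dimension $g+1$, while $H^-$ consists of even functions and has dimension $g-1$. Lift the involution $-1$ to $M$ so that $H^+$ is the invariant part. A point of $A[2]$ is called \emph{even} or \emph{odd} according as the lift acts on the fibre by $1$ or $-1$. The holomorphic Lefschetz formula shows that there are $12$ even points and $4$ odd points.

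Since $M$ is very ample, the base points of $H^+$ are the four odd points, and the $1$-jets of $H^+$ span the cotangent space at each of them. Hence a general $s\in H^+$ has a smooth divisor $\tilde C$, which avoids the even points.

Let $X_0$ be the smooth Kummer surface of $A$. On the blow-up of $A[2]$, the pull-back of $M$ minus the four odd exceptional curves descends to a base point free line bundle $L_0$ on $X_0$. We have $H^0(L_0)=H^+$ and $L_0^2=2g-2$. For the $(-2)$-curve $R_p$ over $p\in A[2]$, the degree $L_0\cdot R_p$ is $0$ if $p$ is even and $1$ if $p$ is odd. In particular $L_0$ is primitive. The section $s$ defines a smooth curve $C_0\in|L_0|$.

Choose a deformation $(\mathcal X,\mathcal L)$ of $(X_0,L_0)$ over a disc, such that the very general fibre has Picard number one and none of the sixteen curves $R_p$ deforms to first order. This is possible, because each $R_p$ defines a smooth hypersurface in the deformation space of $(X_0,L_0)$. As $H^1(L_0)=0$, the curve $C_0$ moves in a family of smooth curves.

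Take local coordinates $x,y$ centred at $p\in A[2]$, and put $\rho=x\,dy-y\,dx$. We write $O(n)$ for terms whose coefficients vanish to order $n$ at $p$. A germ $\omega$ of symmetric $2$-form with values in $M^2$ is called \emph{admissible at $p$} if $\omega=\omega_2+O(3)$, where
\begin{itemize}
\item for $p$ even, $\omega_2$ is a linear combination of products $dq\,dq'$;
\item for $p$ odd, $\omega_2=\rho\,dq$.
\end{itemize}
Here $q,q'$ denote quadratic forms in $x,y$. Admissibility is a linear condition on the $2$-jet of $\omega$. It does not depend on the coordinates, and it is preserved under multiplication by a unit.

\begin{LEM}\label{limit}
Let $\omega$ be a section of $S^2\Omega^1_{\mathcal X/\mathrm{disc}}\otimes\mathcal L^2$ near $R_p$. Restrict it to $X_0$, pull it back to a punctured neighbourhood of $p$ in $A$, and extend it across $p$. The resulting germ is admissible at $p$.
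\end{LEM}

\begin{proof}
Near $R_p$ the family is the simultaneous resolution of $z_1z_3=z_2^2-\epsilon^2/4$, where $\epsilon$ is a coordinate on the disc (see \cite{bw}). It has two charts $(u,v,\epsilon)$ and $(u',v',\epsilon)$, with
$$v'=1/v,\quad u'=v^2u+\epsilon v,\qquad (z_1,z_2,z_3)=(u,\ uv+\epsilon/2,\ u').$$
On the central fibre $u=x^2$ and $v=y/x$. A line bundle near $R_p$ is determined by its degree on $R_p$.

Suppose that $p$ is even, so that $\mathcal L$ is trivial near $R_p$. On the punctured threefold node, the second symmetric power of the relative cotangent sheaf is the cokernel of an injective map $\OO^3\to\OO^6$. The node has depth three, so $H^1(\OO)$ vanishes on a punctured Stein neighbourhood. Therefore $\omega=\sum h_{ij}\,dz_i\,dz_j$ with $h_{ij}$ holomorphic. On the central fibre $(z_1,z_2,z_3)=(x^2,xy,y^2)$, which gives the claim.

Suppose that $p$ is odd. Then $\mathcal L^2$ has frames $\mathbf e$ and $\mathbf e'=v^2\mathbf e$ on the two charts. On the central fibre $\mathbf e$ corresponds to $x^2$ times a frame of $M^2$. Give weight one to $u,u',\epsilon$ and weight zero to $v,v'$. Each homogeneous component of $\omega$ is regular on both charts, and the components of weight at least two contribute $O(4)$ on $A$.

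The component of weight zero is $h(v)\,dv^2\mathbf e=h(v)v^2\,dv'^2\mathbf e'$, with $h$ entire. Regularity at $v=\infty$ forces $h=0$. The component of weight one is
$$\big(h_0\,du+(h_1u+h_2\epsilon)\,dv\big)\,dv\;\mathbf e,$$
with $h_i$ entire functions of $v$. On the second chart it equals
$$-\Big(\frac{h_0}{v^2}\,du'+\Big[\Big(\frac{2h_0}{v}-h_1\Big)u'-(h_0-h_1v+h_2v^2)\epsilon\Big]dv'\Big)dv'\;\mathbf e'.$$
The three coefficients must be bounded as $v\to\infty$. The first gives $h_0=k_0+k_1v+k_2v^2$. The second gives $h_1=k+2k_2v$. The third is entire, hence constant, and its linear term gives $k=k_1$. So $h_1=dh_0/dv$. On the central fibre this component is therefore $u\,dv\,d(h_0u)=\rho\,dq$, with $q=k_0x^2+k_1xy+k_2y^2$.
\end{proof}

From now on we use linear coordinates $x,y$ on $\C^2$. We say that a form \emph{has coefficients in} a space of functions if its coefficients with respect to $dx,dy$ lie in that space.

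\begin{LEM}\label{param}
Let $(X,L,C)$ be a general fibre of the family above.
\begin{enumerate}
\item[(i)] Let $\tau$ have coefficients in $H^+$, and let $\eta$ have coefficients in $H^-\oplus\langle\partial_xs,\partial_ys\rangle$. Such pairs depend on $5g+5$ parameters. Then $h^0(F_C)$ is at most the dimension of the space of pairs for which $\omega(s;\tau,\eta)$ is admissible at every $p\in A[2]$.
\item[(ii)] Let $\tau$ have coefficients in $H^+$, and let $\eta$ have coefficients in $H^-$. Such pairs depend on $5g+1$ parameters. Then $h^0(\TT)$ is at most the dimension of the space of pairs for which $\omega(s';\tau,\eta)$ is admissible at $p$, for every $p\in A[2]$ and every invariant germ $s'$ of section of $M$ at $p$.
\end{enumerate}
\end{LEM}

\begin{proof}
The bundles $F_C$ and $\TT$ fit into vector bundles on $\mathcal X$. For each of them, the sections on $X_0$ which extend to nearby fibres form a space whose dimension is the value of $h^0$ on the general fibre.

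(i) Such a section gives an invariant $\omega\in H^0(A,S^2\Omega^1_A\otimes M^2)$, whose pull-back to $\tilde C$ as a symmetric differential is zero. By Lemma \ref{limit} it is admissible at all sixteen points. Since $\tilde C$ is smooth, $\omega=-\bar\eta\,ds$ along $\tilde C$, for a section $\bar\eta$ of $\Omega^1_A\otimes M|_{\tilde C}$.

The space $H^0(M|_{\tilde C})$ is spanned by the restrictions of $H^0(M)$, $\partial_xs$ and $\partial_ys$, since the last two map to a basis of $H^1(\OO_A)$. Lift $\bar\eta$ to a form $\eta$ with coefficients in $H^0(M)\oplus\langle\partial_xs,\partial_ys\rangle$. Translation by a period changes $\eta/s$ by a constant form. So $s^2D(\eta/s)$ is a global section of $S^2\Omega^1_A\otimes M^2$, and it agrees with $\omega$ along $\tilde C$. Hence $\omega=\omega(s;\tau,\eta)$ for some $\tau$ with coefficients in $H^0(M)$. Averaging $\tau/s$ and $\eta/s$ under $-1$ puts the coefficients in the stated spaces.

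(ii) In the linear coordinates, a section of $\TT$ on $X_0$ gives an invariant pair $(\tau,\eta)$ on $A\setminus A[2]$, hence on $A$. So its coefficients are as stated. An invariant germ $s'$ is a section of $L_0$ near $R_p$. It extends to a section of $\mathcal L$ near $R_p$, because $L_0\cdot R_p\geq0$. If the section of $\TT$ extends as well, Lemma \ref{limit} applies to the form \eqref{omega} built from the two extensions.
\end{proof}

We now construct the abelian surfaces. Let $\Gamma\subset\C$ be a lattice, with Weierstrass functions $\sigma,\zeta,\wp$ and half-periods $w_1,w_2,w_3=w_1+w_2$. Put
$$\psi(z)=\sigma(x+z)e^{zy}=\sum_{n\geq0}\psi_n(x,y)\frac{z^n}{n!}.$$
For $P\neq0$ and $t=e^{-T}$, with $\operatorname{Re}T$ large, define
$$\varphi_m=\psi(mP),\qquad \theta_j=\sum_{m\equiv j\ (\mathrm{mod}\ 2g)}t^{m^2}\varphi_m,$$
and set $\varphi_j^\pm=\varphi_j\pm\varphi_{-j}$ and $\theta_j^\pm=\theta_j\pm\theta_{-j}$. Consider the points
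$$p_0=(0,0),\quad p_i=(w_i,-\zeta(w_i)),\quad \kappa=(0,\pi i/P),\quad h=(gP,-2gT/P).$$
The $\theta_j$ form the classical basis of sections of a line bundle $M$ of type $(1,2g)$ on $A=\C^2/\Lambda$, where $\Lambda=\langle2p_1,2p_2,2\kappa,2h\rangle$. Indeed, after a homothety, $\Gamma=\Z+\varpi\Z$ and $\sigma(x)$ is a constant multiple of $e^{\zeta(1/2)x^2}\vartheta_1(x)$. Up to a common factor and a linear change of coordinates, the $\theta_j$ are then Riemann theta series with period matrix
$$\begin{pmatrix}\varpi&P\\P&i(T-\zeta(1/2)P^2)/\pi\end{pmatrix}.$$
In particular $A$ is simple for very general $(\Gamma,P,T)$, and then $M$ is very ample by Reider's theorem \cite{re}.

We have $\theta_j(-u)=-\theta_{-j}(u)$. So $H^+$ has basis $\theta_0^+,\dots,\theta_g^+$, and $H^-$ has basis $\theta_1^-,\dots,\theta_{g-1}^-$. Moreover
\begin{equation}\label{transl}
\varphi_m(u+\kappa)=(-1)^m\varphi_m(u),\qquad \theta_j(u+h)=t^{-g^2}e^{-gPy}\theta_{j+g}(u).
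\end{equation}
Thus $H^+$ vanishes at $p_0$ and at its translates by $\kappa$, $h$ and $\kappa+h$. These are the four odd points. The corresponding translates of $p_1,p_2,p_3$ are the twelve even points.

In Lemma \ref{param}(ii) we only need the invariant germs
\begin{equation}\label{tests}
\sigma(x),\ y\quad\text{at }p_0,\qquad \sigma(x),\ \sigma(x)\big(1+(x-w_i)^2\big)\quad\text{at }p_i\ \ (i=1,2,3),
\end{equation}
and the germs at the other twelve points obtained from them through \eqref{transl}. We call the resulting admissibility conditions on $(\tau,\eta)$ the \emph{test equations}.

All our systems are linear, and their coefficients depend continuously on the $2$-jets of the functions involved. So a lower bound for the rank of a limit system also holds near the limit. We begin with the most degenerate system. Until further notice $\Gamma$ is the lattice with $g_2=0$ and $g_3=4$.

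\begin{LEM}\label{core}
\begin{enumerate}
\item[(i)] Let $\tau$ have coefficients in $\langle\psi_0,\psi_2,\dots,\psi_8\rangle$ and $\eta$ in $\langle\psi_1,\psi_3,\dots,\psi_9\rangle$. If $\omega(\psi_0+\psi_4;\tau,\eta)$ is admissible at $p_0,\dots,p_3$, then all $25$ parameters vanish.
\item[(ii)] Let $\tau$ have coefficients in $\langle\psi_0,\psi_2,\dots,\psi_{12}\rangle$ and $\eta$ in $\langle\psi_1,\psi_3,\dots,\psi_{11}\rangle$. The test equations at $p_0,\dots,p_3$ have rank at least $29$.
\end{enumerate}
\end{LEM}

\begin{proof}
Put $f_n=\psi_n/\sigma(x)$, so that $f_0=1$ and $\partial_yf_n=nf_{n-1}$. Let $u_n=f_n$ for $n$ even, and $u_n=\partial_xf_n$ for $n$ odd. Put $\hat\eta=\eta/\sigma(x)$ and
$$\chi=\tau/\sigma(x)+D\hat\eta=a\,dx^2+2b\,dx\,dy+c\,dy^2.$$
An invertible change of parameters gives
$$a=\sum a_nu_n,\qquad b=\sum b_nu_n,\qquad c=\sum_{n\text{ even}}c_nu_n,$$
$$\hat\eta=\sum_{n\text{ odd}}f_n\,(a_n\,dx+2b_n\,dy).$$
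In (i) the indices are at most $9$. In (ii) we restrict to the $29$-dimensional subspace on which the parameters of index greater than $9$ vanish, except possibly $b_{10},b_{11},c_{10},c_{12}$. In both cases we show that the only solution is zero.

\smallskip
\emph{The jets of the $u_n$.} At $p_i$ the number $e=\wp(w_i)$ runs through the cube roots of unity. In coordinates $\xi,\upsilon$ centred at $p_i$,
$$\frac{\psi(z)}{\sigma(x)}=\frac{S(z+\xi)}{S(\xi)}\,e^{z\upsilon},$$
where $S$ is even, $S(0)=1$ and $(\log S)''(z)=-\wp(w_i+z)$. So $u_n$ is even about $p_i$, and $f_n$ is odd about $p_i$ when $n$ is odd. For $e=1$, the equation $\wp''=6\wp^2$ gives
$$\wp(w_i+z)=1+3z^2+3z^4+3z^6+\tfrac{18}7z^8+\tfrac{15}7z^{10}+\tfrac{12}7z^{12}+\cdots.$$
The derivatives $S_n=S^{(n)}(0)$ are then
$$(S_0,S_2,\dots,S_{14})=(1,\,-1,\,-3,\,3,\,-39,\,135,\,2133,\,10827).$$
At this point the quadruple $(u_n,\partial_x^2u_n,\partial_x\partial_yu_n,\partial_y^2u_n)$ equals
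\begin{align*}
&\big(S_n,\ S_{n+2}+S_n,\ nS_n,\ n(n-1)S_{n-2}\big)&&(n\text{ even}),\\
&\big(S_{n+1},\ S_{n+3}+3S_{n+1},\ n(S_{n+1}+S_{n-1}),\ n(n-1)S_{n-1}\big)&&(n\text{ odd}).
\end{align*}
For arbitrary $e$ the four entries are multiplied by $e^k,e^{k+1},e^k,e^{k-1}$. Here $k=\lceil n/2\rceil\bmod3$, which we call the \emph{class} of $n$.

At $p_0$, the nonzero derivatives $\sigma_n=\sigma^{(n)}(0)$ with $n\leq13$ are $\sigma_1=1$, $\sigma_7=-24$ and $\sigma_{13}=-3456$. Modulo $O(4)$, the function $x^2u_n$ equals $\sigma_{n+1}x^2+n\sigma_{n-1}xy$ for $n$ even, and $-\sigma_n+\frac12\sigma_{n+2}x^2-\binom n2\sigma_{n-2}y^2$ for $n$ odd. We obtain the following table, in which the four middle columns are the values for $e=1$.
$$\begin{array}{r|c|rrrr|r}
n&\text{class}&u_n&\partial_x^2u_n&\partial_x\partial_yu_n&\partial_y^2u_n&x^2u_n\text{ at }p_0\\ \hline
0&0&1&0&0&0&x^2\\
1&1&-1&-6&0&0&-1\\
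2&1&-1&-4&-2&2&2xy\\
3&2&-3&-6&-12&-6&-3y^2\\
4&2&-3&0&-12&-12&0\\
5&0&3&-30&0&-60&-12x^2\\
6&0&3&-36&18&-90&-24x^2\\
7&1&-39&18&-252&126&24\\
8&1&-39&96&-312&168&-192xy\\
9&2&135&2538&864&-2808&864y^2\\
10&2&135&2268&1350&-3510&0\\
11&0&2133&17226&24948&14850&-1728x^2\\
12&0&2133&12960&25596&17820&-3456x^2
\end{array}$$

\smallskip
\emph{The equations at $p_0$.} In both cases $x^2\chi$ is admissible at $p_0$. In (ii) this is the test equation for $\sigma(x)$. In (i), the vanishing of $\omega$ at $p_0$ gives $\eta(p_0)=0$, so $\eta=O(2)$. Since $\psi_4=O(3)$, replacing $\psi_0+\psi_4$ by $\psi_0$ changes $\omega$ only by $O(4)$.

The form $\rho\,dq$ has coefficients
\begin{equation}\label{rhodq}
(a,b,c)=\big(-q_{xx}xy-q_{xy}y^2,\ \tfrac12(q_{xx}x^2-q_{yy}y^2),\ q_{xy}x^2+q_{yy}xy\big).
\end{equation}
Comparing with the last column of the table, we get
\begin{equation}\label{odd}
\begin{gathered}
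a_1=24a_7,\quad a_0=12a_5+24a_6,\quad b_1=24b_7,\quad b_2=96b_8,\\
-a_2+96a_8=b_0-12b_5-24b_6-1728b_{11},\\
3a_3-864a_9=c_0-24c_6-3456c_{12},\qquad 3b_3-864b_9=c_2-96c_8.
\end{gathered}
\end{equation}

\smallskip
\emph{The equations at $p_1,p_2,p_3$.} For a form with coefficients $(a,b,c)$, put
$$K=(K_1,K_2,K_3)=(a_{xy}-b_{xx},\ a_{yy}-c_{xx},\ b_{yy}-c_{xy}),$$
evaluated at $p_i$. In centred coordinates $K(dq\,dq')=0$, and \eqref{rhodq} gives $K(\rho\,dq)=-2(q_{xx},2q_{xy},q_{yy})$. The linear part of $\hat\eta$ at $p_i$ has the form $dq+\lambda\rho$, where $2\lambda=\partial_x\hat\eta_2-\partial_y\hat\eta_1$. For $e=1$,
$$2\lambda=\sum_{n\text{ odd}}(2S_{n+1}b_n-nS_{n-1}a_n).$$
If $f$ is even about $p_i$ and $f(p_i)\neq0$, then $\omega(\sigma f;\tau,\eta)=\sigma^2(f\chi-\hat\eta\,df)$. Admissibility of this form implies
\begin{equation}\label{even}
\chi(p_i)=0,\qquad f(p_i)\,K(\chi)=-2\lambda\,(f_{xx},2f_{xy},f_{yy})(p_i).
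\end{equation}
From now on $K$ means $K(\chi)$. In (i) we have $f=1+f_4$, so \eqref{even} gives $(1-3e^2)K=\lambda\,(0,48e^2,24e)$. Hence
\begin{equation}\label{casei}
K_1=0,\qquad K_2=2eK_3,\qquad\text{and $K_3=0$ implies $\lambda=0$.}
\end{equation}
In (ii) the two germs in \eqref{tests} give $K=0$ and $\lambda=0$.

\smallskip
\emph{The three blocks.} For $k\in\Z/3$, let block $k$ consist of the $a_n$ of class $k+1$, the $b_n$ of class $k$ and the $c_n$ of class $k-1$. Its contributions to $K_1,K_2,K_3,\lambda$ are $e^{k+1},e^k,e^{k-1},e^k$ times the values for $e=1$. Since $e$ runs through all cube roots of unity, each of the equations $\chi(p_i)=0$, $K_j=0$, $K_2=2eK_3$, $\lambda=0$ may be imposed block by block, with $e=1$. Each equation in \eqref{odd} involves only one block. We now solve $\chi(p_i)=0$ together with \eqref{odd}, and compute $K$.

In block $0$ we find $a_1=24a_7$, $a_2=-63a_7-39a_8$, $c_4=45c_{10}$, $b_0=-3b_5-3b_6-2133b_{11}$, and
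\begin{align*}
126a_7+270a_8&=-30b_5-54b_6-7722b_{11},\\
K_1&=36a_8+60b_5+90b_6-9504b_{11},\\
K_2&=90a_8-2268c_{10},\\
K_3&=-60b_5-90b_6+14850b_{11}-810c_{10}.
\end{align*}
In block $1$ we find $(b_1,b_2,b_7,b_8)=m\,(360,-672,15,-7)$ for some $m$, $c_0=-3c_6-2133c_{12}$, $a_3=288a_9-9c_6-1863c_{12}$, $a_4=45a_9-a_3$, and
\begin{align*}
K_1&=324a_9-126m,\\
K_2&=-1620a_9-18c_6-24138c_{12},\\
K_3&=-630m-18c_6-25596c_{12}.
\end{align*}
In block $2$ we find $(a_0,a_5,a_6)=m'(-12,9,-5)$ for some $m'$, $c_2=-39c_8$, $b_3=288b_9-45c_8$, $b_4=45b_9+45b_{10}-b_3$, and
\begin{align*}
K_1&=-90m'-810b_9-270c_8-2268b_{10},\\
K_2&=-90m'-252c_8,\\
K_3&=-1620b_9-36c_8-4050b_{10}.
\end{align*}
So in blocks $0$, $1$, $2$ respectively we have
\begin{equation}\label{rel}
\begin{aligned}
5K_1-2K_2+5K_3&=486(c_{10}+55b_{11}),\\
5K_1+K_2-K_3&=1458c_{12},\\
2K_1-2K_2-K_3&=-486b_{10}.
\end{aligned}
\end{equation}
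In case (i) the right-hand sides are zero. Together with $K_1=0$ and $K_2=2K_3$, each relation forces $K_3=0$ in its block. Then \eqref{casei} gives $\lambda=0$ at all three points. Thus in both cases $K=0$ and $\lambda=0$ in every block.

In block $1$, $K=0$ gives $c_{12}=0$, $c_6=-90a_9$ and $m=18a_9/7$. Then $2\lambda=-1215a_9$, so this block vanishes.

In block $2$, $K=0$ gives $b_{10}=0$, $c_8=-45b_9$ and $m'=126b_9$. Then $2\lambda=3402b_9$, so this block vanishes.

In block $0$, $K=0$ gives
$$c_{10}=-55b_{11},\quad a_8=-1386b_{11},\quad 2b_5+3b_6=1980b_{11},\quad b_5=21a_7-55143b_{11}.$$
Then $2\lambda=81(a_7-4032b_{11})$. So this block vanishes if $b_{11}=0$, which proves (i).

For (ii) we still have the germ $y$ at $p_0$. By \eqref{rhodq}, the coefficients of an admissible form satisfy $a_{yy}-2b_{xy}+c_{xx}=0$ at $p_0$. Write $\tau=\tau_{11}dx^2+2\tau_{12}dx\,dy+\tau_{22}dy^2$. For $\omega(y;\tau,\eta)$ this condition reads
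$$\partial_y\tau_{11}-\partial_x\tau_{12}+\partial_x\partial_y\eta_1-\partial_x^2\eta_2=0\quad\text{at }p_0.$$
We have $\tau_{11}=\sum_{n\text{ even}}a_n\psi_n$ and $\tau_{12}=\sum_{n\text{ even}}b_n\psi_n-\frac12\partial_y\eta_1$. So the condition becomes
$$2a_2-192a_8-b_0+24b_6+\tfrac32(a_1-168a_7)+48b_5+6912b_{11}=0.$$
The solution found above has
$$(a_2,a_7,b_0,b_5,b_6)=(-199962,\ 4032,\ -33642,\ 29529,\ -19026)\,b_{11},$$
and on it the left-hand side equals $-3402b_{11}$. Hence $b_{11}=0$, which proves (ii).
\end{proof}

Next we pass to small $P>0$. Put
$$s_P=\varphi_0+(2P)^{-4}(\varphi_4-4\varphi_2+6\varphi_0-4\varphi_{-2}+\varphi_{-4}).$$
Then $s_P\to\psi_0+\psi_4$ as $P\to0$.

\begin{LEM}\label{half}
For small $P>0$ the following statements hold at the eight points $p_i$ and $p_i+\kappa$, $0\leq i\leq3$.
\begin{enumerate}
\item[(i)] Let $\phi$ be either $\varphi_{10}^-$ or $\partial_xs_P$. Let $\tau$ have coefficients in $\langle\varphi_0^+,\dots,\varphi_9^+\rangle$ and $\eta$ in $\langle\varphi_1^-,\dots,\varphi_9^-,\phi\rangle$. If $\omega(s_P;\tau,\eta)$ is admissible at the eight points, then all $50$ parameters vanish.
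\item[(ii)] Let $\tau$ have coefficients in $\langle\varphi_0^+,\dots,\varphi_{13}^+\rangle$ and $\eta$ in $\langle\varphi_1^-,\dots,\varphi_{12}^-\rangle$. The test equations at the eight points have rank at least $58$.
\end{enumerate}
\end{LEM}

\begin{proof}
Translation by $\kappa$ fixes $s_P$ and $\partial_xs_P$, and multiplies $\varphi_j^\pm$ by $(-1)^j$. So each system is the direct sum of two systems at $p_0,\dots,p_3$. One involves the odd indices $j$, and the other involves the even indices and $\phi$. We claim that each of them tends to the corresponding system of Lemma \ref{core}, after a change of basis.

Consider $N$ linear functionals on entire functions of $w$, given by values and derivatives at finitely many points. Suppose that they vanish on odd functions and are independent on even polynomials of degree less than $2N$. Apply them to $w\mapsto\psi(Pw)$. By Taylor expansion, the span of the resulting functions has a basis tending to $\psi_0,\psi_2,\dots,\psi_{2N-2}$. With the parities exchanged, the limit is $\psi_1,\psi_3,\dots,\psi_{2N-1}$. By the Vandermonde determinant this applies to the functionals $G\mapsto G(j)\pm G(-j)$. This proves the claim, except when $\phi=\partial_xs_P$.

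In that case we use $\partial_x\psi(z)=\psi'(z)-y\psi(z)$, where the prime denotes $d/dz$. For a constant $1$-form $\eta_0$ we have $\omega(s;0,ys\,\eta_0)=\omega(s;s\,\eta_0\,dy,0)$, and $s_P$ is among the allowed coefficients of $\tau$. So we may replace $\phi$ by $16P^5(\partial_xs_P+ys_P)$. This function is obtained from $w\mapsto\psi(Pw)$ by the functional
$$G\longmapsto G'(4)-4G'(2)+(6+16P^4)G'(0)-4G'(-2)+G'(-4),$$
which vanishes on even functions. The other four functionals are $G(j)-G(-j)$ for $j=2,4,6,8$. Among odd polynomials of degree at most $9$, their common kernel is spanned by $G=w\prod_j(w^2-j^2)$. We have $G'(0)>0$, $G'(2)<0$ and $G'(4)>0$. So the five functionals are independent, also at $P=0$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $P$ as in Lemma \ref{half}, and let $t\to0$ through positive values. All estimates below are locally uniform on $\C^2$. Write $g-1=l+r$, with $l,r$ to be chosen. Use the bases of $H^\pm$ given by
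$$\alpha_j^\pm=t^{-j^2}\theta_j^\pm\quad(j\leq l),\qquad \beta_j^\pm=\pm t^{g(r-l)-j^2}\theta_{g-j}^\pm\quad(j\leq r),$$
where $j\geq0$ for the sign $+$ and $j\geq1$ for the sign $-$. For a function $f$ put
$$f^*(u)=t^{g^2-g(r-l)}e^{gPy}f(u+h).$$
By \eqref{omega}, the conditions at $p_i+h$ and $p_i+\kappa+h$ are the conditions at $p_i$ and $p_i+\kappa$ for the starred functions.

For $0\leq j\leq g$ we have $\theta_j^\pm=t^{j^2}\varphi_j^\pm+O(t^{(2g-j)^2})$. With \eqref{transl} this gives
\begin{equation}\label{est}
\begin{gathered}
\alpha_j^\pm=\varphi_j^\pm+O(t^{4g(g-j)}),\qquad (\beta_j^\pm)^*=\varphi_j^\pm+O(t^{4g(g-j)}),\\
(\alpha_j^\pm)^*=O(t^{g(2l-2j+1)}),\qquad
\beta_j^\pm=\pm t^{g(2r-2j+1)}\big(\varphi_{g-j}^\pm+O(t^{4gj})\big).
\end{gathered}
\end{equation}
So in the limit the $\alpha_j^\pm$ are seen only at the first eight points, and the $\beta_j^\pm$ only at the last eight.

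For (ii), take $l,r\geq13$. The limit of the test equations is the direct sum of two systems. Each has rank at least $58$, by Lemma \ref{half}(ii). So for small $t$ the space of solutions has dimension at most $5g+1-116=5g-115$.

For (i), take $5\leq l\leq9$ and $4\leq r\leq9$ if $10\leq g\leq19$, and take $r=9$ if $g\geq20$. Write $s_P=\sum d_j\varphi_j^+$, where $d_j=0$ for $j\notin\{0,2,4\}$ and $d_4\neq0$. Put $d_j'=d_j$ for $j<r$ and $d_r'=d_r+t$, and define
$$s=\sum d_j\alpha_j^++\sum d_j'\beta_j^+.$$
Then $s$ and $s^*$ tend to $s_P$, while $\partial_xs$ and $(\partial_xs)^*$ tend to $\partial_xs_P$. Among the coefficients of $\eta$ we replace $\partial_ys$ by
$$\nu=\frac1{g\,d_r'\,t^g}\Big(P^{-1}\partial_ys-\sum jd_j\alpha_j^--\sum jd_j'\beta_j^-\Big).$$
The denominator is at least a constant times $t^{g+1}$ in absolute value. We have $P^{-1}\partial_y\varphi_j^+=j\varphi_j^-$. So, by \eqref{est}, the terms of the bracket coming from $\beta_r^\pm$ add up to $g\,d_r'\,t^g(\varphi_{l+1}^-+o(1))$, and all other terms are $O(t^{3g})$. Hence
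$$\nu\longrightarrow\varphi_{l+1}^-.$$
At the last eight points we use $(\partial_ys)^*=\partial_y(s^*)-gPs^*$. Since $l\geq5$, the estimates \eqref{est} show that the starred bracket equals $-gs^*+O(t^{3g})$. A constant multiple of $s^*$ in a coefficient of $\eta^*$ contributes nothing to $\omega(s^*;\tau^*,\eta^*)$. Therefore the contribution of $\nu$ at these points tends to zero.

The limit system is thus triangular. The conditions at the last eight points involve only the parameters attached to the $\beta_j^\pm$ and to $\partial_xs$. These parameters vanish, by Lemma \ref{half}(i) with $\phi=\partial_xs_P$. What remains is the admissibility of $\omega(s_P;\tau,\eta)$ at the first eight points, where $\tau$ has coefficients in $\langle\varphi_0^+,\dots,\varphi_l^+\rangle$ and $\eta$ in $\langle\varphi_1^-,\dots,\varphi_{l+1}^-\rangle$.

Now apply Lemma \ref{half}(i) with $\phi=\varphi_{10}^-$. If $l\leq9$, there is no nonzero solution. If $l\geq10$, there is no nonzero solution in a subspace of codimension $5(l-9)=5g-95$. So for small $t$ the space of solutions has dimension at most $\max(0,5g-95)$.

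Finally, fix such a $t$ and move $(\Gamma,P,T)$ and $s\in H^+$ slightly, so that $A$ is simple and $s$ is general. The bounds persist. Lemma \ref{param} now gives a polarized K3 surface of genus $g$, with a smooth curve in $|L|$, satisfying the required inequalities. They hold for the general pair by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $3\leq g\leq9$ the general curve of genus $g$ is a hyperplane section of a polarized K3 surface (\cite{mu}). So $\gamma^2_C$ is injective by \cite[Theorem 1]{ccm}.

For $10\leq g\leq18$, Proposition \ref{key}(i) gives $h^0(F_C)=0$. By \eqref{ineq}, $\gamma^2_C$ has the same rank as $\gamma^2_L$, and this is given by Proposition \ref{surface}. For all $g\leq18$ the rank we have found is less than $7g-7$.

For $g\geq19$, the same two propositions and \eqref{ineq} give
$$\rk\gamma^2_C\geq(12g-102)-(5g-95)=7g-7.$$

For $g\geq27$, Lemma \ref{TF} and Proposition \ref{key}(ii) give $h^0(F_C)\leq5g-95$ for every smooth $C\in|L|$. So the last inequality holds for all these curves.
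\end{proof}

\begin{COR}\label{obstr}
Let $(X,L)$ be any polarized K3 surface of genus $16$, $17$ or $18$ with $L$ very ample, and let $C\in|L|$ be smooth. Then $\gamma^2_C$ has corank at least $15$, $10$ or $5$ respectively, and a kernel of dimension at least $1$, $3$ or $6$. In particular it does not have maximal rank, unlike the second Gaussian map of a general curve of the same genus.
\end{COR}

\begin{proof}
The triples $(X,L,C)$ form an irreducible family, on which the rank is lower semicontinuous. Apply Theorem \ref{main}, and \cite{ccm} for the general curve.
\end{proof}

\begin{REM}\label{rem19}
For $g=19$ the curve must be general in $|L|$. Let $(X,L)$ be general. Since $H^0(F_C)=0$ for general $C$, Lemma \ref{TF} gives $H^0(\TT)=0$. The stability of $\Omega^1_X$ gives $H^2(\TT)=0$. As $\chi(\TT)=5g-115$, we get $h^1(\TT)=20$.

The map $H^1(\Omega^1_X)\to H^1(\TT)$ induced by Lemma \ref{TF} depends linearly on $s\in H^0(L)$. Its determinant therefore defines a hypersurface of degree $20$ in $|L|$. The singular curves form an irreducible hypersurface of degree $6g+18=132$. So the first hypersurface contains smooth curves $C$, and these have $H^0(F_C)\neq0$.

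On the other hand, $H^0(S^2\Omega^1_X\otimes L^2)$ injects into $H^0(K_C^4)$ for general $C$. So it has dimension $126$, and $\gamma^2_L$ is surjective. For the special curves above, it follows that $\gamma^2_C$ has rank $126-h^0(F_C)$ and is not surjective.
\end{REM}

\end{document}
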